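# Global bounds for quasilinear equations with memory: a proof without iteration or kernel regularization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vergara and Zacher proved global upper bounds for weak subsolutions of quasilinear equations with memory, including time-fractional $p$-Laplace equations. Their proof regularizes the memory kernel by Yosida approximation and then runs a De Giorgi iteration. We give a short proof that uses neither. An ordinary Steklov average gives the energy inequality. That inequality is then used at a single level, found by minimizing a function of one variable.

We also settle the exponent in the bound. Let $\gamma$ be the growth exponent of the lower-order terms. For $\gamma<\max\{2,p\}$ we prove the estimate as Vergara and Zacher state it. For $\gamma\ge\max\{2,p\}$ we show that the stated estimate is false, and we prove it with the best possible exponent.

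## 1. Introduction

### 1.1 Setting

The hypotheses are those of [VZ]. Let $\Omega\subset\mathbb R^N$ be a bounded domain, $T>0$, $Q=(0,T)\times\Omega$, and $p,q>1$. We consider

$$\partial_t\big(k*(u-u_0)\big)-\operatorname{div}a(t,x,u,Du)=b(t,x,u,Du)\quad\text{in }Q,\tag{1}$$

where $u_0\in L_2(\Omega)$ and $(k*f)(t)=\int_0^tk(t-\tau)f(\tau)\,d\tau$. The kernel $k\in L_{1,\rm loc}([0,\infty))$ is nonnegative and nonincreasing, and $k*l=1$ on $(0,T)$ for some $l\in L_q(0,T)$.

Primes denote conjugate exponents. Put

$$d=\frac Np+q',\qquad r=\frac{N+2q'}{d-1},\qquad P=\max\{2,p\}.$$

Fix $\gamma\in(1,r)$ and $s>d$, and put

$$\theta=\frac{1-d/s}{d-1}=\frac{d'}{s'}-1,\qquad \theta_*=\frac1{d-1}=d'-1 .$$

The numbers $r$ and $\theta$ are those of [VZ], with numerator and denominator multiplied by $Nq'$. The functions $a,b$ are measurable and satisfy

$$\begin{aligned}
a(t,x,\xi,X)\cdot X&\ge C_0|X|^p-c_0|\xi|^\gamma-\varphi_0(t,x),\\
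|a(t,x,\xi,X)|&\le C_1|X|^{p-1}+c_1|\xi|^{r/p'}+\varphi_1(t,x),\\
|b(t,x,\xi,X)|&\le C_2|X|^{p/\gamma'}+c_2|\xi|^{\gamma-1}+\varphi_2(t,x).
\end{aligned}\tag{2}$$

Here $C_i,c_i>0$, and $\varphi_0,\varphi_2\in L_s(Q)$ and $\varphi_1\in L_{p'}(Q)$ are nonnegative. We set $\varphi=\varphi_0+\varphi_2$. We write $a,b$ also for the compositions with $(u,Du)$, which are assumed measurable.

A *weak subsolution* is a function

$$u\in V:=L_{2q}(0,T;L_2(\Omega))\cap L_p(0,T;W^{1,p}(\Omega))$$

with $k*u\in C([0,T];L_2(\Omega))$ and $(k*u)(0)=0$, such that

$$\int_Q\Big(-\partial_t\Psi\;k*(u-u_0)+a\cdot D\Psi-b\Psi\Big)\le0\tag{3}$$

for all nonnegative $\Psi\in W^{1,2}(0,T;L_2(\Omega))\cap L_p(0,T;W_0^{1,p}(\Omega))$ with $\Psi(T)=0$. Supersolutions satisfy the reverse inequality. We write $V_0=V\cap L_p(0,T;W^{1,p}_0(\Omega))$.

As in [VZ], where this is used to give meaning to (3), we take $u\in L_r(Q)$. Then $a\in L_{p'}(Q)$ and $b\in L_{r'}(Q)$, and no regularity of $\partial\Omega$ is needed. Remark 2 shows that this convention can be dropped under the boundary density condition assumed in [VZ].

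In Sections 1 and 2, $C$ and $c$ denote positive constants depending only on the *data*

$$N,\ p,\ q,\ C_0,\ c_0,\ C_2,\ c_2,\ \gamma,\ s,\ \|l\|_{L_q(0,T)},\ \|\varphi\|_{L_s(Q)},\ T,\ |\Omega| .$$

This is the list in [VZ].

### 1.2 Previous results

Suppose that $u$ is a weak subsolution and that

$$K\ge0,\qquad u_0\le K,\qquad (u-K)_+\in V_0.\tag{4}$$

Put $I=\int_Qu_+^\gamma$. The main theorem of Vergara and Zacher [VZ, Theorem 1.1] states that

$$\operatorname*{ess\,sup}_Q u\le 2\Big(K+\max\big\{1,\;C\,I^{\theta/(r-\gamma)}\big\}\Big),\tag{5}$$

together with the symmetric bound for supersolutions. Boundedness for $p=2$ is due to Zacher [Z]. The classical parabolic theory is in [DB].

The proof in [VZ] has three ingredients besides the Gagliardo–Nirenberg inequality.

1. It uses the Yosida approximation of $\partial_t(k*\cdot)$. This rests on the $m$-accretivity of that operator and on the theory of completely positive kernels [CN], which gives the positivity of $l$ and of its resolvent kernels.
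2. It uses a "fundamental identity" for the regularized kernels.
3. It runs a De Giorgi iteration, closed by a recursion lemma with two exponents.

We know of no other proof. Yosida approximation remains the standard route to energy estimates for weak solutions of such equations; see [KRZ] and [Ig].

**The statement (5) needs a correction.** Take $N=1$, $p=\gamma=2$, $\Omega=(0,\pi)$, $T=2$, $s<\infty$, and any admissible $k$. The function $u=M(1+t)\sin x$, with $u_0=M\sin x$, solves

$$\partial_t\big(k*(u-u_0)\big)-u_{xx}=\Big(1+\frac{(1*k)(t)}{1+t}\Big)u .$$

The data do not depend on $M$. We have $K=M$ and $\sup u=3M$, and $I$ is a fixed multiple of $M^2$. Since $r-2=2/(d-1)$, estimate (5) would give $3M\le2M+O(M^{1-d/s})$. This fails for large $M$.

The cause is that [VZ, Lemma 2.2] requires a constant greater than $1$, but is applied with a constant that may be small. The same slip in a related elliptic paper was repaired in the corrigendum to [WZ], using a recursion lemma of Ho and Sim [HoS]. Inserting that lemma into [VZ] gives (5) with $\theta_*$ in place of $\theta$. We have not found the failure of (5) itself noted in the literature.

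### 1.3 What is new

**Theorem 1.** *Let $u$ be a weak subsolution of (1) satisfying (4), and let $I=\int_Qu_+^\gamma$. Then*

$$\operatorname*{ess\,sup}_Q u\le2\max\big\{K,\ 1,\ C\,I^{\Theta/(r-\gamma)}\big\},\qquad
\Theta=\begin{cases}\theta&\text{if }\gamma<P\text{ or }I\le1,\\ \theta_*&\text{otherwise.}\end{cases}$$

*If $u$ is a weak supersolution with $u_0\ge-K$ and $(-u-K)_+\in V_0$, the same bound holds for $-u$, with $I=\int_Q(-u)_+^\gamma$.*

**Theorem 2.** *Let $N,p,q$ be given, and let $P\le\gamma<r$ and $0<\vartheta<\theta_*$. Then there is an equation (1), with $\varphi_0=\varphi_1=\varphi_2=0$, for which (5) with $\vartheta$ in place of $\theta$ fails for every constant $C$.*

For finite $s$, therefore, (5) is valid for all equations (1) exactly when $\gamma<P$. Theorem 1 contains (5) throughout that range and has the optimal exponent outside it.

The main contribution is the proof of Theorem 1, which removes all three ingredients above.

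1. The kernel is never regularized, and a Steklov average of $u$ suffices. We do not even need $l\ge0$.
2. The fundamental identity is replaced by the layer-cake formula for $k$.
3. There is no sequence of levels and no recursion lemma. The energy inequality is used once.

The proof uses no result from [VZ] or from the theory of Volterra equations. Its inputs are the inequalities of Hölder, Young, Poincaré and Gagliardo–Nirenberg, and two standard facts:

- the map $f\mapsto f_+$ is continuous on $W^{1,p}(\Omega)$;
- if $f\in W^{1,p}(\Omega)$ and $0\le f\le g\in W_0^{1,p}(\Omega)$, then $f\in W_0^{1,p}(\Omega)$.

**Credit.** Testing with $(u-\kappa)_+$ goes back to De Giorgi and Stampacchia. The embedding and the energy inequality below are essentially those of [VZ]. Steklov averages are classical, and Allen [A] used them with a fractional time derivative. The convexity step in (10) is a form of inequalities in [Z] and [Al].

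Replacing an iteration by a minimization is the idea behind Ekeland's principle [E]. Level increments adapted to the solution occur in [KM]. An older way to avoid iteration, by a differential inequality in the level, appears in [HaS].

## 2. Proof of Theorem 1

It suffices to treat subsolutions. Indeed, if $u$ is a supersolution, then $-u$ is a subsolution for the coefficients $-a(t,x,-\xi,-X)$ and $-b(t,x,-\xi,-X)$, which also satisfy (2).

### Step 1. The embedding

For $0\le w\in V_0$ let

$$\mathcal E(w)=\|w\|_{L_{2q}(L_2)}^2+\|Dw\|_{L_p(Q)}^p .$$

Put $\beta=N/(N+2q')$ and $\eta=r/d'=(N+2q')/d>1$. Then

$$\frac1r=\beta\Big(\frac1p-\frac1N\Big)+\frac{1-\beta}2=\frac\beta p+\frac{1-\beta}{2q},\qquad \frac1\eta=\frac\beta p+\frac{1-\beta}2 .$$

The first identity is the condition for the Gagliardo–Nirenberg inequality [N]:

$$\|f\|_r\le C\|Df\|_p^\beta\|f\|_2^{1-\beta},\qquad f\in W_0^{1,p}(\Omega)\cap L_2(\Omega).$$

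By the other two identities and Hölder's inequality in time,

$$\|w\|_{L_r(Q)}\le C\|Dw\|_{L_p(Q)}^\beta\|w\|_{L_{2q}(L_2)}^{1-\beta}\le C\,\mathcal E(w)^{1/\eta}.$$

Also, $\int_Qw^2\le C\mathcal E(w)$ by Hölder's inequality and $\int_Qw^p\le C\mathcal E(w)$ by Poincaré's. Hence

$$\int_Qw^r\le C\,\mathcal E(w)^{d'},\qquad \int_Qw^P\le C\,\mathcal E(w).\tag{6}$$

### Step 2. Testing the equation

Let $\kappa\ge K$ and $w=(u-\kappa)_+\in V_0$, and put $R(t)=\int_\Omega(bw-a\cdot Dw)\,dx$. We claim that

$$\int_0^TR\ge0,\qquad \|w\|_{L_{2q}(L_2)}^2\le4\|l\|_q\int_0^TR_+ .\tag{7}$$

Extend functions on $(0,T)$, in particular $u-\kappa$, by zero to $t<0$. Write $f_h(t)=\frac1h\int_{t-h}^tf$, and let $v=(u-\kappa)_h$. Then $v\in W^{1,2}(0,T;L_2(\Omega))$ and $v(0)=0$. Since $0\le v_+(t)\le w_h(t)$, we have $v_+(t)\in W_0^{1,p}(\Omega)$ for every $t$.

Let $0\le\psi\in W_0^{1,p}(\Omega)\cap L_2(\Omega)$. Taking $\Psi=\zeta(t)\psi(x)$ in (3) shows that the continuous function

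$$t\mapsto\int_\Omega\psi\,\big(k*(u-u_0)\big)(t)\,dx-\int_0^t\!\!\int_\Omega(b\psi-a\cdot D\psi)$$

is nonincreasing on $[0,T]$. It vanishes for $t\le0$, so it is nonincreasing on $(-\infty,T]$. This remains true when $u_0$ is replaced by $\kappa$, because that subtracts the nondecreasing function $(1*k)(t)\int_\Omega\psi(\kappa-u_0)$. Taking a backward difference quotient gives

$$\int_\Omega\psi\,(k*\dot v)(t)\,dx\le\int_\Omega\big(b_h(t)\psi-a_h(t)\cdot D\psi\big)\,dx\tag{8}$$

for all $t$ outside a null set that does not depend on $\psi$.

Since $k$ is nonnegative and nonincreasing, $k=\int_0^\infty\mathbf 1_{(0,\tau_\sigma)}\,d\sigma$ a.e. on $(0,T)$, where $\tau_\sigma=|\{k>\sigma\}\cap(0,T)|$. So if $f$ is absolutely continuous and vanishes for $t\le0$, Fubini's theorem gives

$$(k*\dot f)(t)=\int_0^\infty\big(f(t)-f(t-\tau_\sigma)\big)\,d\sigma\quad\text{for a.e. }t.\tag{9}$$

Apply (9) to $v$ and to $y=\frac12\int_\Omega v_+^2\,dx$. Use the convexity inequality $\frac12(\xi_+^2-\mu_+^2)\le\xi_+(\xi-\mu)$, and then (8) with $\psi=v_+(t)$. This gives

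$$z:=k*\dot y\ \le\ \int_\Omega v_+\,(k*\dot v)\,dx\ \le\ \int_\Omega(b_hv_+-a_h\cdot Dv_+)\,dx=:R^h .\tag{10}$$

Now $\int_0^Tz=(k*y)(T)\ge0$. Hence $\int_0^TR^h\ge0$ and $\|z\|_1\le2\int_0^Tz_+$. Moreover $l*z=1*\dot y=y$, so Young's convolution inequality gives

$$\|y\|_q\le\|l\|_q\|z\|_1\le2\|l\|_q\int_0^T(R^h)_+ .$$

As $h\to0$, we have $v_+\to w$ in $V\cap L_r(Q)$, $a_h\to a$ in $L_{p'}(Q)$, and $b_h\to b$ in $L_{r'}(Q)$. Thus $R^h\to R$ in $L_1(0,T)$, and (7) follows.

### Step 3. The energy inequality

Let now $\kappa\ge\max\{K,1\}$, and put

$$A=\{u>\kappa\}\subset Q,\qquad E(\kappa)=\int_Au^\gamma .$$

On $A$ we have $Dw=Du$ and $0<w\le u$. Off $A$, both $w$ and $Dw$ vanish a.e. So (2) and Young's inequality give

$$bw-a\cdot Dw\le\big(Cu^\gamma+\varphi\,(1+w)\big)\mathbf 1_A-\tfrac{C_0}2|Dw|^p .$$

The first inequality in (7) now bounds the gradient term of $\mathcal E(w)$, and the second bounds the other term:

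$$\mathcal E(w)\le CE(\kappa)+C\int_A\varphi\,(1+w).$$

Since $1+w\le\varepsilon w^\eta+C_\varepsilon$ and $\eta d'=r$, Hölder's inequality gives

$$\int_A\varphi\,(1+w)\le\varepsilon\|\varphi\|_d\Big(\int_Qw^r\Big)^{1/d'}+C_\varepsilon\|\varphi\|_s|A|^{1/s'} .$$

By (6), the first term on the right is at most $C\varepsilon\,\mathcal E(w)$, and it is absorbed for small $\varepsilon$. Also $|A|\le E(\kappa)$, because $\kappa\ge1$. Therefore

$$\mathcal E\big((u-\kappa)_+\big)\le C\big(E(\kappa)+E(\kappa)^{1/s'}\big).\tag{11}$$

### Step 4. One level suffices

Let $L\ge\max\{K,1\}$ be any number with $2L<\operatorname{ess\,sup}u$, where the supremum may be infinite. The theorem follows once we show that every such $L$ satisfies

$$L\le C\,I^{\Theta/(r-\gamma)}.\tag{12}$$

Fix $\delta>0$, depending only on the data, with $r\delta\le\theta$. If $\gamma<P$, require also that $P\delta/(P-\gamma)\le\theta/(r-\gamma)$.

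The function $E(\cdot)$ is nonincreasing and right-continuous, hence lower semicontinuous. It is bounded by $I\in(0,\infty)$. So we may choose **a level $\kappa$ that minimizes**

$$\Phi(\kappa)=\kappa+L\big(E(\kappa)/I\big)^\delta\quad\text{on }[L,\infty).$$

Write $E=E(\kappa)$, $w=(u-\kappa)_+$ and $\lambda=\frac L2(E/I)^\delta$, so that $\Phi(\kappa)=\kappa+2\lambda$. We compare with two other levels.

- From $\Phi(\kappa)\le\Phi(L)\le2L$ we get $\kappa+\lambda\le2L<\operatorname{ess\,sup}u$. In particular $E>0$.
- From $\Phi(\kappa)\le\Phi(\kappa+\lambda)$ we get $E(\kappa+\lambda)\ge2^{-1/\delta}E$.

On $\{u>\kappa+\lambda\}$ we have $w\ge\lambda$ and $w/u\ge\lambda/(\kappa+\lambda)\ge\lambda/(2L)$. Hence, for any $m\ge\gamma$,

$$\int_Qw^m\ \ge\ \frac{\lambda^m}{(2L)^\gamma}\,E(\kappa+\lambda)\ \ge\ 2^{-m-\gamma-1/\delta}\,L^{m-\gamma}\,(E/I)^{m\delta}\,E.\tag{13}$$

We compare this with the upper bounds given by (6) and (11).

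*Case $E\le1$.* Here $\int_Qw^r\le CE^{d'/s'}=CE^{1+\theta}$. Since $I/E\ge1$ and $r\delta\le\theta$, inequality (13) with $m=r$ gives

$$L^{r-\gamma}\le C(I/E)^{r\delta}E^\theta\le CI^\theta\le CI^\Theta .$$

*Case $E>1$ and $\gamma\ge P$.* Here $I>1$, so $\Theta=\theta_*$. Also $\int_Qw^r\le CE^{d'}=CE^{1+\theta_*}$. In the same way,

$$L^{r-\gamma}\le C(I/E)^{r\delta}E^{\theta_*}\le CI^{\theta_*}.$$

*Case $E>1$ and $\gamma<P$.* Here $\int_Qw^P\le CE$, and (13) with $m=P$ gives

$$L^{P-\gamma}\le C(I/E)^{P\delta}\le CI^{P\delta}.$$

Since $I>1$, the choice of $\delta$ yields $L\le CI^{\theta/(r-\gamma)}$.

This proves (12), and with it Theorem 1. ∎

## 3. Proof of Theorem 2

This section is not needed for Theorem 1. We rescale one explicit subsolution of the model equation

$$\partial_t\big(k*(u-u_0)\big)-\Delta_pu=c_2|u|^{\gamma-2}u,\qquad k(t)=\frac{t^{-\alpha}}{\Gamma(1-\alpha)},\tag{14}$$

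where $\Delta_pu=\operatorname{div}(|Du|^{p-2}Du)$. Here $l(t)=t^{\alpha-1}/\Gamma(\alpha)$, which lies in $L_q(0,T)$ when $1/q'<\alpha<1$.

As $\alpha\downarrow1/q'$,

$$\nu:=\gamma-\frac{\gamma-2}\alpha-\frac{N(\gamma-p)}p\ \longrightarrow\ N+2q'-\gamma(d-1)=\frac{r-\gamma}{\theta_*}.$$

So we can fix $\alpha\in(1/q',1)$ with $\nu\vartheta<r-\gamma$.

**The space profile.** Let $\sigma=(1-|x|^{p'})_+$ and $\psi=\sigma^{p'}$. The field $|D\psi|^{p-2}D\psi=-(p')^{2p-2}\sigma x$ is Lipschitz on $\mathbb R^N$. Hence

$$\Delta_p\psi=(p')^{2p-2}\big(p'-(N+p')\sigma\big)\mathbf 1_{\{|x|<1\}} .$$

It follows that $\Delta_p\psi\ge\psi$ wherever $\psi$ is sufficiently small, and that $\Delta_p\psi\ge-B\psi$ everywhere for some $B>0$.

**The time profile.** For $t\ge0$ let $\zeta(t)=(3-|t-2|)_+$. Then $\zeta(0)=1$, $\max\zeta=3$, $\zeta\ge1$ on $[0,4]$, and $\zeta=0$ on $[5,\infty)$. The function $f=k*\dot\zeta=\partial_t(k*(\zeta-1))$ is continuous. For $t\ge4$,

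$$f(t)\le\int_0^2\big(k(t-\tau)-k(t-\tau-2)\big)\,d\tau<0 .$$

So there is $\varepsilon>0$ with $\varepsilon f\le\zeta^{p-1}$ on $[0,\infty)$.

**The product.** The function

$$G=\varepsilon f\psi-\zeta^{p-1}\Delta_p\psi$$

is bounded above. Where $\psi$ is small, $G\le\psi\,(\varepsilon f-\zeta^{p-1})\le0$. Where $\zeta$ is small, $G\le\psi\,(\varepsilon f+B\zeta^{p-1})\le0$. Indeed, $f$ has a negative maximum on $[4,5]$, and $f<0=\zeta$ for $t\ge5$.

Thus $\zeta\psi$ is bounded away from zero on $\{G>0\}$. Consequently $G\le c_2(\zeta\psi)^{\gamma-1}$ for some $c_2>0$.

**Scaling.** Let $\Omega$ be the unit ball and $T=5\varepsilon^{-1/\alpha}$. For $M\ge1$ define $\tau$ and $\rho$ by

$$\tau^{-\alpha}=\varepsilon M^{\gamma-2},\qquad \rho^{-p}=M^{\gamma-p}.$$

Since $\gamma\ge P$, we have $5\tau\le T$ and $\rho\le1$. Put

$$u=M\zeta(t/\tau)\,\psi(x/\rho),\qquad u_0=M\psi(x/\rho).$$

This Lipschitz function vanishes on $(0,T)\times\partial\Omega$, and

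$$\partial_t\big(k*(u-u_0)\big)-\Delta_pu=M^{\gamma-1}G(t/\tau,x/\rho)\le c_2u^{\gamma-1}.$$

So $u$ is a weak subsolution of (14), with data independent of $M$, and it satisfies (4) with $K=M$. Its supremum is $3M$. The integral $I$ is a fixed multiple of $M^\gamma\tau\rho^N$, hence of $M^\nu$.

Since $\nu\vartheta<r-\gamma$, estimate (5) with exponent $\vartheta$ would give $3M\le2M+o(M)$ as $M\to\infty$. This is false. ∎

## 4. Two remarks

**Remark 1 (a bound by the data alone).** If $\gamma<P$, then $\operatorname{ess\,sup}u\le2\max\{K,C\}$, with $C$ depending only on the data.

To see this, lower $s$ towards $d$ until $\gamma\theta<r-\gamma$. By Theorem 1, $M=\operatorname{ess\,sup}u_+$ is finite, and inserting $I\le|Q|M^\gamma$ into its estimate gives the claim. Applied to $\pm u$, this also yields the bound for the time-fractional $p$-Laplace equation in [VZ, Theorem 1.2].

**Remark 2 (integrability near a rough boundary).** The standing assumption on $\Omega$ in [VZ] is that $|B\setminus\Omega|\ge c|B|$ for some $c>0$ and all small balls $B$ centred on $\partial\Omega$. Under this assumption, Theorem 1 holds without presupposing $u\in L_r(Q)$. It is then enough to assume (3) for test functions with compact support in $x$.

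Step 1 shows that $u_+\le K+(u-K)_+\in L_r(Q)$. Applied after a cutoff, it also shows that $u\in L_r((0,T)\times\Omega')$ for all $\Omega'\Subset\Omega$. Thus $a\in L_{p'}$ and $b\in L_{r'}$ both locally in $x$ and on the set $\{u>0\}$. Only the derivation of (7) needs a change.

Let $\varrho=\operatorname{dist}(\cdot,\partial\Omega)$ and $\chi_j=\min\{1,(j\varrho-1)_+\}$. Carry out Step 2 with $\psi=\chi_jv_+(t)$ and $y=\frac12\int_\Omega\chi_jv_+^2$. This gives (7) with $\chi_j^{1/2}w$ in place of $w$, and with

$$R_j=\int_\Omega\big(\chi_j(bw-a\cdot Dw)-w\,a\cdot D\chi_j\big)\,dx$$

in place of $R$.

The density condition implies Hardy's inequality $\|g/\varrho\|_p\le C_{\Omega,p}\|Dg\|_p$ for $g\in W_0^{1,p}(\Omega)$; see [H]. Hence

$$|wD\chi_j|\le2\,(w/\varrho)\,\mathbf 1_{\{\varrho\le2/j\}}\to0\quad\text{in }L_p(Q).$$

So $R_j\to R$ in $L_1(0,T)$, and (7) follows with the same constants.
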